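# A short proof that the Beta-coalescent is embedded in the stable tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Berestycki and Schweinsberg proved that the excursions of the α-stable height process, ranked by height and followed downwards with a suitable random clock, form a Beta(2−α, α)-coalescent. Their proof builds the lookdown process inside the tree and then applies the time-change theorem of Birkner et al. We give a direct proof that uses neither. We slice the tree so that the thickness of each slice is proportional to the (α−1)th power of the mass at its base. By scaling, the slices induce independent, identically distributed partitions, and counting slices gives a Riemann sum for the clock. What remains is one integral and the matrix limit $(I+hQ+o(h))^{\lfloor s/h\rfloor}\to e^{sQ}$.

## 1. Introduction

Fix $1<\alpha\le 2$ and put
$$\beta=\alpha-1,\qquad c=\alpha(\alpha-1)\Gamma(\alpha).$$

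The Beta$(2-\alpha,\alpha)$-coalescent [12, 14] is a process of partitions of $\mathbb N$, started from singletons. Its restriction to $[n]=\{1,\dots,n\}$ is the Markov chain in which, when there are $b$ blocks, any given $k\ge2$ of them merge at rate
$$\lambda_{b,k}=\int_0^1x^{k-2}(1-x)^{b-k}\Lambda(dx)=\frac{\Gamma(b-k+\alpha)}{\Gamma(\alpha)\Gamma(b)}\prod_{j=2}^{k-1}(j-\alpha).\tag{1}$$
Here $\Lambda$ is the Beta$(2-\alpha,\alpha)$ law. For $\alpha=2$ we take $\Lambda=\delta_0$, which gives Kingman's coalescent.

Under $P_r$, let $H$ be the height process [6, 10] with branching mechanism $\psi(\theta)=\theta^\alpha$, stopped when its local time at $0$ first exceeds $r>0$. Let $Z_a$ be its total local time at level $a$, taken càdlàg in $a$, and let $\zeta=\inf\{a:Z_a=0\}$. Define
$$R_a=c\int_0^aZ_x^{-\beta}\,dx\quad(a<\zeta),\qquad \tau_t=R^{-1}(t).$$
An *excursion above $a$* is the restriction of $H$ to a connected component of $\{H>a\}$.

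**Theorem 1** ([2, Theorem 1]). *Fix $r,t>0$. Almost surely $\tau_t<\zeta$, and there are infinitely many excursions above $\tau_t$. For $0\le s\le t$, let $\Pi_s$ be the partition of $\mathbb N$ in which $i\sim j$ if the $i$th and $j$th highest excursions above $\tau_t$ lie in the same excursion above $\tau_{t-s}$. Then $(\Pi_s)_{0\le s\le t}$ is a Beta$(2-\alpha,\alpha)$-coalescent run for time $t$.*

With this definition, which is that of [2], the paths of $\Pi$ are monotone and left-continuous. The assertion is equality of finite-dimensional distributions, and taking right limits gives the usual càdlàg version.

### Previous proofs

For $1<\alpha<2$ the theorem is due to Berestycki, Berestycki and Schweinsberg [2], and theirs is the only proof I know. It has three stages.

1. A strong Markov property is proved for the tree at random levels, including levels where $Z$ jumps [2, Lemma 17].
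2. This is combined with the correspondence between jumps of $Z$ and infinite branch points [7, Theorem 4.7]. After a truncation argument, it identifies the ranked excursions with the Donnelly–Kurtz lookdown process [5]; see [2, Lemmas 15 and 16, Theorem 14].
3. The coalescent is then supplied by the theorem of Birkner, Blath, Capaldo, Etheridge, Möhle, Schweinsberg and Wakolbinger [3, Theorem 2.1] on the time-changed lookdown process.

The case $\alpha=2$ is proved in [1], using Brownian excursion calculations and the lookdown process. Labbé [9] describes the genealogy of a general continuous-state branching process by a flow of partitions, which he builds from its individual reproduction events and identifies with the genealogy of ranked ancestors.

### What is new

The contribution is a proof that removes all three stages. It uses no lookdown process, no analysis of jumps or branch points, no stochastic calculus and no strong Markov property of the tree. Its inputs are the Ray–Knight theorem, the branching property at a *deterministic* level, and scaling. These standard facts are also used in [2], and none of them mentions a coalescent or the clock $R$.

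The main idea is to cut the tree at the levels
$$a_0=0,\qquad a_{k+1}=a_k+\frac hc\,Z_{a_k}^{\beta},\tag{2}$$
where $h>0$ is small. The genealogy across these levels is exactly a homogeneous Markov chain, and $a_{\lfloor t/h\rfloor}\to\tau_t$ almost surely on the same tree. The argument treats $\alpha<2$ and $\alpha=2$ together. Section 5 also recovers the description of block frequencies by local times [2, Corollary 2]. The other results of [2] are not reproved here.

Several ingredients have precedents. The composition rule in Lemma 2 is the cocycle property of flows of partitions [9]. Formula (4) is the standard Poisson–Kingman formula [13]. Johnston and Lambert [8] use such formulas for branching processes and obtain the limit in Lemma 4 in greater generality, noting that it is implicit in [9]. The matrix limit is the usual one for Cannings models [11]. The slicing is related to the *culling* of [4], where a branching process is repeatedly restarted from a fixed mass to produce a new process. Here scaling does the restarting inside the given tree. The role of self-similarity in the theorem of [3] is emphasized in [15]. All four lemmas below are proved in full.

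## 2. Standard facts and notation

We use the following properties of the continuous process $H$.

**(A) Ray–Knight theorem** [6, §1.3 and Theorem 1.4.1]. The process $Z$ is the density of the occupation measure of $H$. It is a continuous-state branching process started from $r$, with
$$E_r[e^{-\theta Z_a}]=e^{-ru_a(\theta)},\qquad u_a(\theta)=\theta(1+\beta a\theta^\beta)^{-1/\beta}.$$
In particular, $Z$ is a strong Markov process without negative jumps and a nonnegative martingale, and
$$P_r(Z_a=0)=e^{-rv(a)},\qquad v(a)=u_a(\infty)=(\beta a)^{-1/\beta}.$$
Hence $\zeta<\infty$, and $Z$ is bounded away from $0$ and $\infty$ on compact subsets of $[0,\zeta)$.

**(B) Branching at a fixed level** [7, Proposition 3.1 and Corollary 3.2; 6, §1.3 and Corollary 1.4.2]. The excursion measure $N$ of $H$ satisfies $N(\sup e>x)=v(x)$. Fix $a\ge0$, and let $\mathcal F_a$ be the completed σ-field generated by $H$ with its excursions above $a$ deleted. The local time at level $a$ can be read from this path. Mark each excursion above $a$ by the local time at $a$ accumulated before it starts, and shift the excursion to start at the origin. Given $\mathcal F_a$, the marked excursions form a Poisson process with intensity $\mathbf 1_{[0,Z_a]}(x)\,dx\,N(de)$.

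**(C) Scaling** [6, §3.3]. For $\kappa>0$, the map $H\mapsto(\kappa^\beta H_{s/\kappa^\alpha})_{s\ge0}$ sends $P_r$ to $P_{\kappa r}$. It multiplies levels by $\kappa^\beta$ and local times by $\kappa$.

Since $v$ is continuous, (B) shows that the excursions above any rational level almost surely have distinct maxima. The same then holds at all levels at once, because a tie would persist at a slightly higher rational level. So ranking by height is unambiguous.

Let $F^a$ be the list of shifted excursions above $a$ in decreasing order of height, *with their positions forgotten*. Write $\ell^a(I)$ for the local time at level $a$ of an excursion $I$.

In (B), the marks of the ranked excursions are independent, uniform on $[0,Z_a]$, and independent of $F^a$. An excursion $I$ above a lower level occupies an $\mathcal F_a$-measurable interval of marks, of length $\ell^a(I)$. This gives the form of (B) that we use.

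**(B′)** Fix $0\le q<a$ and condition on $\mathcal F_a$. If $Z_a=0$, there are no excursions above $a$. If $Z_a>0$, there are infinitely many, and $F^a$ has the law of $F^0$ under $P_{Z_a}$. Independently of $F^a$ and of one another, the first, second, … highest of them fall in the excursions $I$ above $q$ with probabilities $\ell^a(I)/Z_a$.

Now fix $n\ge2$. For $a\le b$, let $\pi_{a,b}$ be the partition of $[n]$ in which $i\sim j$ if the $i$th and $j$th highest excursions above $b$ lie in the same excursion above $a$. It is *defined* when there are at least $n$ excursions above $b$. An equation such as $\pi_{a,b}=\rho$ includes the assertion that $\pi_{a,b}$ is defined.

For partitions $\rho,\sigma$ of $[n]$, form $\rho*\sigma$ by numbering the blocks of $\rho$ in order of their least elements and merging the $i$th and $j$th whenever $i\sim j$ in $\sigma$. The partition $\mathbf 0$ into singletons is a two-sided identity for $*$.

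## 3. Four lemmas

The first lemma is deterministic.

**Lemma 2 (composition).** *Let $a\le b\le d$.*

*(i) If $\pi_{a,b}$ and $\pi_{b,d}$ are defined, then $\pi_{a,d}=\pi_{b,d}*\pi_{a,b}$.*

*(ii) If $\pi_{a,d}=\mathbf 0$, then $\pi_{a,b}=\pi_{b,d}=\mathbf 0$.*

*Proof.* An excursion above $b$ that rises above $d$ has the same maximum as the highest excursion above $d$ inside it. So the excursions above $b$ that contain one of the $n$ highest excursions above $d$ are higher than all the others, and they are ranked by the least index they contain. Thus the $j$th block of $\pi_{b,d}$ lies in the $j$th highest excursion above $b$. This proves (i).

In (ii), $\pi_{b,d}$ is finer than $\pi_{a,d}$, so it equals $\mathbf 0$. In particular there are at least $n$ excursions above $b$, and (i) gives $\pi_{a,b}=\mathbf 0$. ∎

With the levels (2), put
$$\sigma_k=\pi_{a_{k-1},a_k},\qquad p_h(\rho)=P_1(\pi_{0,h/c}=\rho).$$
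By (A) and (B′), as $h\downarrow0$,
$$\sum_\rho p_h(\rho)=1-e^{-v(h/c)}=1-o(h).\tag{3}$$

**Lemma 3 (independent slices).** *For all $r>0$, $K\ge1$ and partitions $\rho_1,\dots,\rho_K$ of $[n]$,*
$$P_r(\sigma_1=\rho_1,\dots,\sigma_K=\rho_K)=p_h(\rho_1)\cdots p_h(\rho_K).$$

*Proof.* Under $P_r$ the level $a_1=hr^\beta/c$ is deterministic, and (C) gives $P_r(\sigma_1=\rho_1)=p_h(\rho_1)$.

By (A) and right-continuity, $Z_b=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\mathrm{Leb}\{b<H\le b+\varepsilon\}$ for all $b\geq 0$. So $Z$ is a function of $F^0$, and $Z_{a_1+\cdot}$ is the same function of $F^{a_1}$. Consequently $(\sigma_1,\sigma_2,\dots)$ is a function of $F^0$, and $(\sigma_2,\sigma_3,\dots)$ is the same function of $F^{a_1}$.

By (B′), on $\{\sigma_1=\rho_1\}$ we have $Z_{a_1}>0$, and the conditional law of $F^{a_1}$ given $(Z_{a_1},\sigma_1)$ is that of $F^0$ under $P_{Z_{a_1}}$. The claimed product does not depend on $r$, so the result follows by induction on $K$. ∎

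**Lemma 4 (one slice).** *Let $\rho\ne\mathbf 0$. As $h\downarrow0$, the ratio $p_h(\rho)/h$ tends to $\lambda_{n,k}$ if $\rho$ has exactly one non-singleton block, of size $k$. Otherwise it tends to $0$.*

*Proof.* Put $a=h/c$ and $u=u_a$, and let $n_1,\dots,n_m$ be the block sizes of $\rho$. By (B′),
$$p_h(\rho)=E_1\Big[Z_a^{-n}\sum\ell^a(I_1)^{n_1}\cdots\ell^a(I_m)^{n_m};\ Z_a>0\Big],$$
where the sum is over $m$-tuples of distinct excursions above $0$. These excursions form a Poisson process of intensity $N$, and $Z_a=\sum_I\ell^a(I)$. Hence (A) gives $N(1-e^{-\theta\ell^a})=u(\theta)$, and so
$$N\big((\ell^a)^ke^{-\theta\ell^a}\big)=(-1)^{k-1}u^{(k)}(\theta).$$
Insert $z^{-n}=\Gamma(n)^{-1}\int_0^\infty\theta^{n-1}e^{-\theta z}d\theta$ and apply the Mecke formula for Poisson processes:
$$p_h(\rho)=\frac1{\Gamma(n)}\int_0^\infty\theta^{n-1}e^{-u(\theta)}\prod_{i=1}^m(-1)^{n_i-1}u^{(n_i)}(\theta)\,d\theta.\tag{4}$$

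Set $y=\beta au^\beta=\beta a\theta^\beta/(1+\beta a\theta^\beta)\in(0,1)$. Differentiation in $\theta$ gives $u'=(1-y)^{\alpha/\beta}$ and
$$\theta u'=u(1-y),\qquad\theta y'=\beta y(1-y),\qquad\theta u''=-\alpha yu'.$$
By induction, $(-1)^{k-1}u^{(k)}=\theta^{1-k}u'g_k(y)$, where the polynomials $g_k$ do not depend on $a$ and satisfy
$$g_1=1,\qquad g_{k+1}(y)=(k-1+\alpha y)g_k(y)-\beta y(1-y)g_k'(y).$$
Thus $g_2(y)=\alpha y$, and for $k\ge2$ we have $g_k(0)=0$ and $g_{k+1}'(0)=(k-\alpha)g_k'(0)$. Therefore
$$g_k'(0)=\alpha\prod_{j=2}^{k-1}(j-\alpha)\qquad(k\ge2).\tag{5}$$

The substitution $x=u(\theta)$ turns (4) into
$$p_h(\rho)=\frac1{\Gamma(n)}\int_0^{v(a)}x^{m-1}e^{-x}G(\beta ax^\beta)\,dx,\qquad G(y)=(1-y)^{m-1}\prod_{i=1}^mg_{n_i}(y).$$
Since $\rho\neq\mathbf 0$, the polynomial $G$ vanishes at $0$, so $|G(y)|\le Cy$ on $[0,1]$. By dominated convergence,
$$\lim_{h\downarrow0}\frac{p_h(\rho)}h=\frac{\beta\,G'(0)\,\Gamma(m+\beta)}{c\,\Gamma(n)}.$$
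If $\rho$ has two or more non-singleton blocks, then $G'(0)=0$. If it has just one, of size $k$, then $G'(0)=g_k'(0)$ and $m+\beta=n-k+\alpha$. By (5) and (1), the limit is then $\lambda_{n,k}$. ∎

Write $\tau^h_s=a_{\lfloor s/h\rfloor}$ for $s\ge0$, and $\tau^h_s=0$ for $s<0$.

**Lemma 5 (the clock).** *Almost surely, $R$ is an increasing homeomorphism from $[0,\zeta)$ onto $[0,\infty)$, and $\tau^h_s\to\tau_s$ as $h\downarrow0$ for every $s\ge0$.*

*Proof.* Having no negative jumps, $Z$ hits $r,r/2,r/4,\dots$ in turn before $\zeta$. By the strong Markov property of $Z$ and (C), the increments of $R$ between these hitting times are positive, independent and identically distributed. Their sum is therefore infinite. As $R$ is continuous and strictly increasing, the first claim follows.

Fix $x<\zeta$. The steps of (2) that start in $[0,x]$ have lengths between two positive multiples of $h$. For $z\le x$, let $k_h(z)$ be the largest $k$ with $a_k\le z$. Each complete step contributes exactly $h$ to
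$$c\int_0^xZ_{a_{k_h(z)}}^{-\beta}\,dz,$$
so this integral is within $h$ of $hk_h(x)$. It tends to $R_x$ by bounded convergence, since $a_{k_h(z)}\to z$ and $Z$ has only countably many discontinuities. Thus $hk_h(x)\to R_x$.

Finally, $\tau^h_s\le x$ if and only if $\lfloor s/h\rfloor\le k_h(x)$. For small $h$, this holds when $x>\tau_s$ and fails when $x<\tau_s$. ∎

## 4. Proof of Theorem 1

Let $Q$ be the rate matrix of the Beta-coalescent restricted to $[n]$.

**Step 1: the genealogy along the slices.** By Lemma 3 and (3), with probability tending to $1$ the partitions $\sigma_k$, $k\le(t+1)/h$, are all defined. Conditionally on this event, they are independent with common law proportional to $p_h$. For $j<K\le(t+1)/h$, Lemma 2(i) gives
$$\pi_{a_{K-j-1},a_K}=\pi_{a_{K-j},a_K}*\sigma_{K-j}.$$
So, under this conditioning, $(\pi_{a_{K-j},a_K})_{0\le j\le K}$ is a homogeneous Markov chain started from $\mathbf 0$. Call its transition matrix $M_h$.

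From a state with $b$ blocks, the chain merges blocks according to the restriction of $\sigma_{K-j}$ to $[b]$. Lemma 4 with $b$ in place of $n$, together with (3), therefore gives
$$M_h=I+hQ+o(h).$$
Hence $M_h^j\to e^{sQ}$ whenever $h\to0$ and $jh\to s$. The conditioning has no effect on the limit. So for each $w\in[0,t+1]$,
$$\big(\pi_{\tau^h_{w-s},\tau^h_w}\big)_{0\le s\le w}\ \longrightarrow\ \text{the Beta-coalescent on }[n]\tag{6}$$
in finite-dimensional distributions.

**Step 2: replacing $\tau^h$ by $\tau$.** For $s\in[0,t]$ and $\varepsilon\in(0,1)$, consider the event
$$A_s=\Big\{\tau^h_{s-\varepsilon}\le\tau_s<\tau^h_{s+\varepsilon}\ \text{ and }\ \pi_{\tau^h_{s-\varepsilon},\tau^h_{s+\varepsilon}}=\mathbf 0\Big\}.$$
Let $\gamma=-Q(\mathbf 0,\mathbf 0)$. Lemma 5 and (6) give
$$\limsup_{h\downarrow0}P_r(A_s^c)\le1-e^{-2\gamma\varepsilon}\le2\gamma\varepsilon.\tag{7}$$
On $A_t$, Lemma 2(ii) shows that there are at least $n$ excursions above $\tau_t$. Since $\varepsilon$ and $n$ are arbitrary, there are almost surely infinitely many.

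Now let $s<t$ and $2\varepsilon<t-s$. Put $a^\pm=\tau^h_{s\pm\varepsilon}$ and $b^\pm=\tau^h_{t\pm\varepsilon}$. On $A_s\cap A_t$, Lemma 2 gives, for all $a\in[a^-,a^+]$ and $b\in[b^-,b^+]$,
$$\pi_{a^-,b^+}=\pi_{b,b^+}*(\pi_{a,b}*\pi_{a^-,a})=\mathbf 0*(\pi_{a,b}*\mathbf 0)=\pi_{a,b}.$$
Both $(\tau_s,\tau_t)$ and $(\tau^h_s,\tau^h_t)$ are such pairs $(a,b)$. Letting $h\downarrow0$ and then $\varepsilon\downarrow0$ in (7), we obtain
$$P_r\big(\pi_{\tau_s,\tau_t}=\pi_{\tau^h_s,\tau^h_t}\big)\longrightarrow1.$$

Apply this to finitely many values of $s$ and use (6) with $w=t$. It follows that $(\pi_{\tau_{t-s},\tau_t})_{0\le s\le t}$, which starts from $\mathbf 0$, has the finite-dimensional distributions of the Beta-coalescent on $[n]$. This process is the restriction of $\Pi$ to $[n]$, and $n$ is arbitrary. ∎

## 5. Block frequencies

This section is not needed for Theorem 1. It recovers the formulation in terms of masses. We use the version of the local times for which $b\mapsto\ell^b(I)$ is càdlàg [7, §4]. Thus $\ell^b(I)$ is the right derivative at $b$ of the occupation measure of $I$.

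**Corollary 6** ([2, Corollary 2]). *Almost surely, for every $s\in(0,t]$, the block of $\Pi_s$ that lies in an excursion $I$ above $\tau_{t-s}$ has asymptotic frequency $\ell^{\tau_t}(I)/Z_{\tau_t}$. Hence these normalized local times, in decreasing order, form the ranked Beta-coalescent.*

*Proof.* Let $f^b_n(I)$ be the fraction of the $n$ highest excursions above $b$ that lie in $I$. Fix a rational $q\geq 0$. For $b>q$, put
$$D_n(b)=\sum_{I\text{ above }q}\big(f_n^b(I)-\ell^b(I)/Z_b\big)^2.$$
For deterministic $b$, (B′) and the binomial variance give $E_r[D_n(b)\mid\mathcal F_b]\le1/n$ on $\{Z_b>0\}$.

Let $b_m$ be the least multiple of $2^{-m}$ greater than $\tau_t$. The event $\{q<\tau_t,\ b_m=b<\zeta\}$ belongs to $\mathcal F_b$. Summing over $b$ gives
$$E_r[D_n(b_m);\ q<\tau_t,\ b_m<\zeta]\le1/n.$$
By (7) and Lemma 2(ii), almost surely $\pi_{\tau_t,b_m}=\mathbf 0$ for all large $m$. For such $m$ and $i\le n$, the $i$th highest excursion above $b_m$ lies in the $i$th highest above $\tau_t$, so $f_n^{b_m}=f_n^{\tau_t}$. Right-continuity and Fatou's lemma now give
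$$E_r[D_n(\tau_t);\ q<\tau_t]\le1/n.$$

This bound is summable along the squares $n=j^2$. So, almost surely on $\{q<\tau_t\}$, we have $f_n^{\tau_t}(I)\to\ell^{\tau_t}(I)/Z_{\tau_t}$ along the squares, for every $I$ above $q$. Since $nf_n^{\tau_t}(I)$ is nondecreasing in $n$, the full sequence converges.

This holds for all rational $q<\tau_t$ at once. Given $s$, choose a rational $q\in(\tau_{t-s},\tau_t)$. An excursion above $\tau_{t-s}$ contains finitely many excursions above $q$ that rise above $\tau_t$. Both the frequency and the local time are additive over them, which completes the proof. ∎
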